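\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}

\title{Linear-time solution of a hybridized discontinuous Galerkin
discretization of the steady Oseen equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a solver for a divergence-free hybridized discontinuous Galerkin
discretization of the Oseen equations whose cost depends on the Reynolds
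number only through the Reynolds number of a single cell. The wind may be any
bounded solenoidal field, and no reaction term is needed. Each step restricts
the facet unknowns on the large interfaces of a randomly shifted hierarchy of
boxes to piecewise constants, and then applies static condensation
recursively. We prove that a step halves the root mean square error. On a
quasi-uniform mesh with $N$ cells and bounded cell Reynolds number, a step
takes $O(N)$ operations in two and three dimensions, although the global
Reynolds number may be of order $N^{1/d}$. For larger cell Reynolds numbers
the total cost grows at most linearly with that number, up to logarithms.
\end{abstract}

%------------------------------------------------------------------------
\section{Introduction}

Hybridized discontinuous Galerkin (HDG) methods can produce exactly
divergence-free velocity fields, which makes them attractive for
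incompressible flow. We study the method of Rhebergen and Wells
\cite{RW17,RW18a}, which grew out of \cite{LW}. For the Stokes equations,
optimal block preconditioners were found in \cite{RW18b}. They were extended
to the fully condensed system in \cite{RW22} and to the time-dependent
problem in \cite{HLR}. The method was designed for the Navier--Stokes
equations, however, where a Picard step or a linearly implicit time step
leads to the Oseen equations. The question is then whether optimal complexity
survives when the Reynolds number $\Rey$ is large.

Treating convection as a perturbation of the Stokes operator gives iteration
bounds that grow at least linearly with $\Rey$ \cite{Widlund,ESW}. Augmented
Lagrangian preconditioners \cite{BO,FMW}, and their HDG versions
\cite{FK,LRS}, are far less sensitive to $\Rey$ in computations. They move the
difficulty to the velocity block, for which the robustness of the inexact
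solver is observed rather than proved. Robust solvers with proofs exist for
scalar equations with special winds \cite{OR} and for matrices with the sign
pattern of a directed graph Laplacian \cite{Cohen}. The Oseen system has no
such sign pattern. Nested dissection \cite{George,LRT} works for any wind, but
takes $O(N^{3/2})$ operations in two dimensions and $O(N^2)$ in three when
combined with Gaussian elimination. Its compressed variants \cite{Xia,HY} rely
on low ranks, and the available rank bounds for general coefficients
deteriorate as convection becomes dominant \cite{Bebendorf}. We know of no
earlier solver with a proven linear or nearly linear cost for the steady Oseen
equations with a general wind and $\Rey$ growing like a power of $N$.

We construct such a solver. Let $h$ be the mesh size, $U$ a bound for the
wind, $\nu$ the viscosity, and
\[
  \kappa := 1+Uh/\nu = 1+h\,\Rey .
\]
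We prove that the root mean square error can be reduced by a factor
$\varepsilon\le1/2$ in
\begin{equation}\label{eq:intro}
  O\big(N\kappa^{\omega-2}\log(1/\varepsilon)\big)\quad(d=2),
  \qquad
  O\big(N\kappa\log(2\kappa)\log(2\kappa/\varepsilon)\big)\quad(d=3)
\end{equation}
arithmetic operations, where dense $m\times m$ matrices are multiplied in
$O(m^\omega)$ operations. In two dimensions $\omega=3$ is allowed. In three
dimensions Strassen's algorithm suffices, and Gaussian elimination costs an
additional factor $\log^4N$. The constants do not depend on the derivatives of
the wind or on the topology of its streamlines. They are also uniform in the
reaction coefficient, which may be zero. The bounds are not uniform as
$\nu\to0$ on a fixed mesh: they replace the global Reynolds number by that of
one cell.

The main tool is hybridization itself. A change in the cell velocity meets the
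full strength of the convective term. A change in the facet unknowns alone is
felt only through gradients and jumps of the test function, and these are
controlled by dissipation. We may therefore coarsen the facet unknowns on an
interface between boxes of side $R$, at a price that is concentrated on that
interface. If the interface is placed at random, the expected price is small
as long as the coarse facets are somewhat narrower than $(hR/\kappa)^{1/2}$.
For bounded $\kappa$ this leaves roughly the square root of the original
number of interface unknowns, which is enough to make nested dissection linear
for $d\le3$.

Several ingredients are borrowed. Randomly shifted boxes that communicate
through a few portals come from Arora's approximation scheme for the Euclidean
travelling salesman problem \cite{Arora}. Coarse trace spaces are the basis of
multiscale mortar and multiscale HDG methods \cite{APWY,ELS}, and randomized
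subspace corrections for symmetric problems are analyzed in \cite{GO}. The
closest work on the present equations is that of Lindsay, Rhebergen and
Southworth \cite{LRS}, who apply compressed multifrontal factorizations to the
augmented velocity block of an HDG method and assess them numerically.

Section~\ref{sec:method} describes the discretization and a reduced problem,
and bounds the cost of solving the latter. Section~\ref{sec:precon} uses the
reduced problem as a preconditioner and proves \eqref{eq:intro}.
Section~\ref{sec:examples} compares operation counts, and
Section~\ref{sec:conclusions} contains our conclusions.

%------------------------------------------------------------------------
\section{The hybridized method: formulation and analysis}\label{sec:method}

Let $\Omega\subset[0,1]^d$, $d\in\{2,3\}$, be a connected Lipschitz polygon or
polyhedron. The Oseen system is
\begin{equation}\label{eq:oseen}
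  \sigma u-\nu\nabla^2u+(w\cdot\nabla)u+\nabla p=f,\quad
  \nabla\cdot u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with constants $\nu>0$ and $\sigma\ge0$. The wind $w\in H(\mathrm{div};\Omega)$
satisfies $\nabla\cdot w=0$ and $|w|\le U$, and we set $\Rey:=U/\nu$. We assume
that $w$ is Lipschitz on each cell of the mesh so that its traces are defined,
but no bound on its derivatives will be used. Any velocity computed by the
method of \cite{RW18a} is an admissible wind.

\subsection{Notation}

Let $\T$ be a conforming, shape-regular and quasi-uniform simplicial mesh of
$\Omega$. It has $N$ cells, and $h$ is their largest diameter, so that $N$ is
comparable to $h^{-d}$. We write $(\cdot,\cdot)_\T$ and
$\langle\cdot,\cdot\rangle_{\partial\T}$ for the sums of the $L^2$ inner
products over all cells $K$ and all cell boundaries $\partial K$. The outward
normal of a cell is $n$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

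Fix $k\ge1$. The space $V$ consists of pairs $\bv=(v,\bar v)$, where
$v\in[P_k(K)]^d$ on each cell, $\bar v\in[P_k(F)]^d$ on each facet $F$, and
$\bar v=0$ on $\partial\Omega$. The space $Q$ consists of pairs
$\bq=(q,\bar q)$, where $q\in P_{k-1}(K)$ on each cell and $\bar q\in P_k(F)$
on each facet. We remove the constant pressure by requiring that $q$ has zero
mean on one fixed cell. Put $X:=V\times Q$. For both kinds of pairs we define
\[
  |\bv|_1^2:=\sum_{K\in\T}\big(\|\nabla v\|_K^2
     +h^{-1}\|v-\bar v\|_{\partial K}^2\big).
\]
This is a norm on $V$ and on $Q$. With
\[
  \nu_1:=\nu+Uh=\kappa\nu,\qquad \nu_2:=\nu_1+\sigma h^2,
\]
errors will be measured in the norm
\begin{equation}\label{eq:norm}
  \|(\bv,\bq)\|_X^2:=\nu|\bv|_1^2+\sigma\|v\|^2
     +\frac{h^2}{\kappa\nu_2}|\bq|_1^2 .
\end{equation}

Constants denoted by $C$, or hidden in $O(\cdot)$, may depend on $\Omega$, on
$k$, on the shape regularity and quasi-uniformity of $\T$, and on the
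parameters $\alpha$, $\omega$ and $\theta$ introduced below. They never depend
on $h$, $\nu$, $\sigma$, $U$ or $w$. We use the standard inverse and discrete
trace inequalities without comment.

Cost is the number of operations in exact arithmetic, with the cell matrices
given. We fix $\omega\in(2,3]$ such that two $m\times m$ matrices can be
multiplied in $O(m^\omega)$ operations. A nonsingular matrix can then be
inverted at the same cost \cite{BH}. Admissible values include $3$,
$\log_27$ \cite{Strassen} and $2.38$ \cite{AVW}.

\subsection{Weak formulation}

The viscous, convective and pressure forms of \cite{RW17,RW18a,KR} are
\begin{align*}
  a_h(\bu,\bv)&:=(\nabla u,\nabla v)_\T
   +\alpha h^{-1}\langle u-\bar u,v-\bar v\rangle_{\partial\T}
   -\langle u-\bar u,\partial_nv\rangle_{\partial\T}
   -\langle\partial_nu,v-\bar v\rangle_{\partial\T},\\
  o_h(\bu,\bv)&:=-(u,(w\cdot\nabla)v)_\T
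   +\tfrac12\big\langle(w\cdot n)(u+\bar u)+|w\cdot n|(u-\bar u),
     v-\bar v\big\rangle_{\partial\T},\\
  b_h(\bq,\bv)&:=-(q,\nabla\cdot v)_\T
   +\langle\bar q,v\cdot n\rangle_{\partial\T}.
\end{align*}
Note that $b_h$ does not involve $\bar v$. The penalty $\alpha$ is fixed and
large enough that, by \cite[Lemmas 4.2 and 4.3]{RW17},
\begin{equation}\label{eq:ah}
  |\bv|_1^2\le C a_h(\bv,\bv),\qquad
  |a_h(\bu,\bv)|\le C|\bu|_1|\bv|_1\qquad\forall\bu,\bv\in V.
\end{equation}
Let $c_h(\bu,\bv):=\sigma(u,v)_\T+\nu a_h(\bu,\bv)+o_h(\bu,\bv)$ and
\[
  \A\big((\bu,\bp),(\bv,\bq)\big):=c_h(\bu,\bv)+b_h(\bp,\bv)+b_h(\bq,\bu).
\]
The discrete problem is to find $x\in X$ such that
\begin{equation}\label{eq:discrete}
  \A(x,y)=\mathcal F(y)\qquad\forall y\in X.
\end{equation}
For \eqref{eq:oseen} we have $\mathcal F((\bv,\bq))=(f,v)_\T$. We allow any
linear functional $\mathcal F$, which also covers inhomogeneous boundary data.

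\begin{lemma}[Coercivity and a bound for cell test functions]\label{lem:c}
For all $\bu,\bv\in V$,
\begin{align}
  c_h(\bv,\bv)&\ge\nu a_h(\bv,\bv)+\sigma\|v\|^2,\label{eq:coercive}\\
  |c_h(\bu,(v,0))|&\le C\big(\nu_1h^{-1}|\bu|_1+\sigma\|u\|\big)\|v\|.
  \label{eq:celltest}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla\cdot w=0$, we have
$(v,(w\cdot\nabla)v)_\T=\frac12\langle w\cdot n,|v|^2\rangle_{\partial\T}$.
Hence
\[
  o_h(\bv,\bv)=\tfrac12\langle|w\cdot n|,|v-\bar v|^2\rangle_{\partial\T}
   -\tfrac12\langle w\cdot n,|\bar v|^2\rangle_{\partial\T}.
\]
The last term vanishes, because the two sides of an interior facet cancel and
$\bar v=0$ on $\partial\Omega$. This gives \eqref{eq:coercive}. Integration by
parts also yields
\[
  o_h(\bu,(v,0))=((w\cdot\nabla)u,v)_\T
   +\tfrac12\langle(|w\cdot n|-w\cdot n)(u-\bar u),v\rangle_{\partial\T},
\]
so that $|o_h(\bu,(v,0))|\le CU|\bu|_1\|v\|$. Now \eqref{eq:celltest} follows
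from \eqref{eq:ah} and $|(v,0)|_1\le Ch^{-1}\|v\|$.
\end{proof}

\subsection{The inf-sup condition}

We need only an inf-sup condition whose test functions have no facet
component. It is known (see \cite[Section 4.2]{HLR} and the references there),
and we include the short proof.

\begin{lemma}[Cell-wise stability of $b_h$]\label{lem:infsup}
For all $\bq\in Q$,
\[
  |\bq|_1\le C\sup_{v\ne0}\frac{b_h(\bq,(v,0))}{\|v\|}.
\]
Moreover, if $b_h(\bq,(v,0))=0$ for all $v$ supported in a cell $K$, then the
contribution of $K$ to $|\bq|_1$ vanishes.
\end{lemma}

\begin{proof}
We have
$b_h(\bq,(v,0))=(\nabla q,v)_\T+\langle\bar q-q,v\cdot n\rangle_{\partial\T}$.
The Brezzi--Douglas--Marini degrees of freedom \cite{BBF} provide, on each
cell, a field $v\in[P_k(K)]^d$ with $v\cdot n=h^{-1}(\bar q-q)$ on
$\partial K$ and $(v,\phi)_K=(\nabla q,\phi)_K$ for all
$\phi\in[P_{k-2}(K)]^d$. By scaling,
$\|v\|_K^2\le C(\|\nabla q\|_K^2+h^{-1}\|q-\bar q\|_{\partial K}^2)$. For this
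field the contributions of $K$ to $b_h(\bq,(v,0))$ and to $|\bq|_1^2$ are
equal. Both statements follow.
\end{proof}

\subsection{Reduced problem}\label{sec:reduced}

We now define a random subspace of $X$ on which static condensation can be
continued from single cells up to the whole domain at low cost.

\begin{definition}[Random dissection]
Let $R_j:=2^jh$, and let $J$ be the least integer with $R_{J-1}\ge2$. Draw a
shift $\xi$ uniformly from $h\{0,\dots,2^{J-1}-1\}^d$. The \emph{boxes} of
level $j$, $0\le j\le J$, are the cubes $R_j(z+[0,1)^d)-\xi$ with
$z\in\mathbb Z^d$. A cell \emph{belongs} to a box if its barycentre lies in
the box. The \emph{owner} of an interior facet is the smallest box to which
both adjacent cells belong. The facet has \emph{level} $j$ if its owner has
level $j+1$.
\end{definition}

The boxes are nested, and all cells belong to one box of level $J$. The
barycentres of two adjacent cells differ by at most $2h$ in each coordinate.
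They are therefore separated by at most $2d$ of the grid planes
$\{x_i\in h\mathbb Z\}$. For $j<J$, each such plane bounds boxes of level $j$
with probability $2^{-j}$. Hence, for every interior facet $F$,
\begin{equation}\label{eq:prob}
  \Pr(F\text{ has level }j)\le 2d\,2^{-j},\qquad 0\le j<J.
\end{equation}

\begin{definition}[Portals]
Fix an integer $j_0\ge0$ and $\theta\in(0,\frac12]$. Let $s_j:=h$ for $j<j_0$,
and $s_j:=2^{\theta(j-j_0)}h$ for $j\ge j_0$. Let $\mathcal G_j$ be the grid of
cubes $s_j(z+[0,1)^d)$, $z\in\mathbb Z^d$, which does not depend on $\xi$. For
$j\ge j_0$, a \emph{portal} of level $j$ is a nonempty set consisting of all
facets of level $j$ that have a given owner and whose barycentres lie in a
given cube of $\mathcal G_j$. The union of all portals is denoted by
$\Gamma_\xi$. The space $X_\xi=V_\xi\times Q_\xi$ consists of those elements
of $X$ for which $\bar v$ and $\bar q$ are constant on each portal.
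\end{definition}

The cell unknowns are not restricted, and neither are the unknowns on facets
outside $\Gamma_\xi$. We write $\langle\cdot,\cdot\rangle_{\Gamma_\xi}$ for the
sum over all cells of the inner products on $\partial K\cap\Gamma_\xi$, and
$\|\cdot\|_{\Gamma_\xi}$ for the corresponding norm. On the portals we add a
penalty, and set
\[
  t_\xi(\bu,\bv):=U\langle u-\bar u,v-\bar v\rangle_{\Gamma_\xi},\qquad
  \A_\xi\big((\bu,\bp),(\bv,\bq)\big):=\A\big((\bu,\bp),(\bv,\bq)\big)
     +t_\xi(\bu,\bv).
\]
Given a linear functional $\mathcal R$ on $X$, the \emph{reduced problem} is to
find $z\in X_\xi$ such that
\begin{equation}\label{eq:reduced}
  \A_\xi(z,y)=\mathcal R(y)\qquad\forall y\in X_\xi.
\end{equation}

For a box $B$, let $X_\xi(B)$ be the subspace of $X_\xi$ whose elements vanish
except on the cells that belong to $B$ and on the facets all of whose adjacent
cells belong to $B$. The facets of a portal have a common owner, so either all
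of them are of this kind or none is.

\begin{lemma}[Solvability on every box]\label{lem:solvable}
The form $\A_\xi$ is nonsingular on $X_\xi(B)$ for every box $B$. In particular,
\eqref{eq:reduced} has a unique solution, and so does \eqref{eq:discrete}.
\end{lemma}

\begin{proof}
Let $(\bu,\bp)\in X_\xi(B)$ satisfy $\A_\xi((\bu,\bp),y)=0$ for all
$y\in X_\xi(B)$. Taking $y=(\bu,-\bp)$ and using \eqref{eq:ah} and
\eqref{eq:coercive} gives $\bu=0$. Then $b_h(\bp,(v,0))=0$ for all $v$
supported in cells of $B$. By Lemma~\ref{lem:infsup}, these cells contribute
nothing to $|\bp|_1$. On any other cell, $p$ and $\bar p$ vanish. Hence
$\bp=0$. The reduced problem corresponds to the box of level $J$, and
\eqref{eq:discrete} to the special case $j_0\ge J$, in which there are no
portals.
\end{proof}

\begin{lemma}[Cost of the reduced problem]\label{lem:cost}
Let $m_j:=(R_j/s_j)^{d-1}$. For every $\xi$, the matrix of \eqref{eq:reduced}
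can be assembled and factorized in
\begin{equation}\label{eq:factor}
  O\Big(N\sum_{j=0}^{J-1}2^{-jd}m_j^\omega\Big)
\end{equation}
operations. The storage, and the cost of each subsequent solve, are bounded by
the same expression with $\omega$ replaced by $2$.
\end{lemma}

\begin{proof}
We use the usual local bases on cells and unrestricted facets, and $d+1$
constant basis functions on each portal. For a box $B$ of level $j$, let $I(B)$
be the set of unknowns attached to interior facets with exactly one adjacent
cell in $B$. We first show that
\begin{equation}\label{eq:front}
  |I(B)|\le Cm_j.
\end{equation}
Such a facet has its barycentre within distance $h$ of $\partial B$. Its second
cell belongs to one of $O(1)$ other boxes $B'$ of level $j$. The pair $(B,B')$
determines the owner of the facet, and hence its level $i\ge j$. If $i<j_0$,
then $s_j=h$, and the pair accounts for $O(2^{j(d-1)})=O(m_j)$ facets. If
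$i\ge j_0$, the pair accounts for at most one portal per cube of
$\mathcal G_i$ within distance $h$ of $\partial B$. Since $h\le s_j\le s_i$ and
$s_j\le R_j$, there are $O((1+R_j/s_i)^{d-1})=O(m_j)$ such cubes. This proves
\eqref{eq:front}.

The form $\A_\xi$ is a sum of cell contributions. For each box $B$, we sum the
contributions of its cells and eliminate the unknowns of $X_\xi(B)$. The result
is a dense matrix indexed by $I(B)$. A box of level $0$ has $O(1)$ cells, so
there this costs $O(1)$. For a box $B$ of level $j+1$, we add the matrices of
its $2^d$ children and eliminate the unknowns on the facets owned by $B$. The
pivot block is a Schur complement of the matrix of $\A_\xi$ on $X_\xi(B)$,
taken with respect to the block diagonal matrix of $\A_\xi$ on the children's
spaces. It is nonsingular by Lemma~\ref{lem:solvable}. By \eqref{eq:front},
the elimination costs $O(m_j^\omega)$, and storing or applying its factors
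costs $O(m_j^2)$. Since $R_J<8$, only $O(N2^{-jd})$ boxes of level $j$ contain
cells. Summing over the levels gives \eqref{eq:factor}.

The remaining work is $O(N)$. There are $O(N2^{-j})$ facets of level $j$ or
higher, so all owners are found in $O(N)$ operations by ascending the tree of
boxes. The portals of level $j$ can be numbered using, for each owner, an array
of $O((R_j/s_j)^d)$ grid cubes, and $\sum_{j\ge j_0}N(h/s_j)^d=O(N)$.
Restriction to $X_\xi$ and prolongation to $X$ also cost $O(N)$.
\end{proof}

%------------------------------------------------------------------------
\section{Preconditioning}\label{sec:precon}

We come to the main results. Given an approximation $x_n$ to the solution $x$
of \eqref{eq:discrete}, we draw a new shift $\xi$, independently of the earlier
ones. We solve \eqref{eq:reduced} with the residual
$\mathcal R=\mathcal F-\A(x_n,\cdot)$, and set
\begin{equation}\label{eq:iteration}
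  x_{n+1}:=x_n+z.
\end{equation}
The errors satisfy $x-x_{n+1}=T_\xi(x-x_n)$. Here $T_\xi$ is the linear
operator $T_\xi e:=e-z$, where $z\in X_\xi$ solves
\begin{equation}\label{eq:correction}
  \A_\xi(z,y)=\A(e,y)\qquad\forall y\in X_\xi.
\end{equation}

\subsection{The error after one step}

We state the central estimate first, and prove it after a lemma.

\begin{theorem}[Mean square error of one step]\label{thm:step}
There is a constant $C_0$, independent also of $j_0$ and $\theta$, such that
for all $e\in X$,
\[
  \E\|T_\xi e\|_X^2\le
  C_0\,\kappa\,2^{-j_0}\Big(\sum_{i=0}^{J-1}2^{(2\theta-1)i}\Big)\|e\|_X^2 .
\]
\end{theorem}

The lemma holds for each fixed shift. It bounds the new error by quantities
that live on the portals alone.

\begin{lemma}[The error is controlled by the portals]\label{lem:portal}
Let $e=(\bu,\bp)\in X$. Let $\bu_I=(u,\bar u_I)\in V_\xi$ and
$\bp_I=(p,\bar p_I)\in Q_\xi$ differ from $\bu$ and $\bp$ only in their facet
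components on $\Gamma_\xi$. Then $\|T_\xi e\|_X\le C\D$, where
\[
  \D^2:=\frac{\nu_1}{h}\big(\|\bar u-\bar u_I\|_{\Gamma_\xi}^2
     +\|u-\bar u\|_{\Gamma_\xi}^2\big)
     +\frac{h}{\nu_2}\|\bar p-\bar p_I\|_{\Gamma_\xi}^2 .
\]
\end{lemma}

\begin{proof}
Write $z=(\bu_z,\bp_z)$ for the solution of \eqref{eq:correction}, and
$T_\xi e=(\bu^+,\bp^+)$. Put $\bg:=\bu_z-\bu_I\in V_\xi$ and
\[
  \|\bv\|_\xi^2:=\nu|\bv|_1^2+\sigma\|v\|^2+t_\xi(\bv,\bv).
\]

We begin with the velocity. Since $\bu$ and $\bu_I$ have the same cell
component, $b_h(\bq,\bu_I)=b_h(\bq,\bu)$ for all $\bq$. Thus
\eqref{eq:correction} gives $b_h(\bq,\bg)=0$ for all $\bq\in Q_\xi$, and in
particular for $\bq=\bp_z-\bp_I$. Taking $y=(\bg,0)$ in \eqref{eq:correction},
we obtain
\begin{equation}\label{eq:energy}
  c_h(\bg,\bg)+t_\xi(\bg,\bg)
  =c_h(\bu-\bu_I,\bg)-t_\xi(\bu_I,\bg)+b_h(\bp-\bp_I,\bg).
\end{equation}
By \eqref{eq:ah} and \eqref{eq:coercive}, the left-hand side is at least
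$C^{-1}\|\bg\|_\xi^2$. We bound the three terms on the right in turn.

The pair $\bu-\bu_I=(0,\bar u-\bar u_I)$ has no cell component. The reaction
term and the volume part of $o_h$ therefore drop out, and
\[
  c_h(\bu-\bu_I,\bg)=\nu a_h(\bu-\bu_I,\bg)
   +\tfrac12\big\langle(w\cdot n-|w\cdot n|)(\bar u-\bar u_I),
      g-\bar g\big\rangle_{\Gamma_\xi}.
\]
Since $|\bu-\bu_I|_1^2=h^{-1}\|\bar u-\bar u_I\|_{\Gamma_\xi}^2$, it follows
that
\[
  |c_h(\bu-\bu_I,\bg)|\le C(\nu/h+U)^{1/2}
     \|\bar u-\bar u_I\|_{\Gamma_\xi}\|\bg\|_\xi\le C\D\|\bg\|_\xi .
\]
Next, $t_\xi(\bu_I,\bu_I)=U\|u-\bar u_I\|_{\Gamma_\xi}^2\le2\D^2$, so that
$|t_\xi(\bu_I,\bg)|\le C\D\|\bg\|_\xi$. Finally, $\Gamma_\xi$ consists of
interior facets, on which $\bar p-\bar p_I$ and $\bar g$ are single valued.
Hence
\[
  b_h(\bp-\bp_I,\bg)=\langle\bar p-\bar p_I,g\cdot n\rangle_{\Gamma_\xi}
   =\langle\bar p-\bar p_I,(g-\bar g)\cdot n\rangle_{\Gamma_\xi}.
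\]
We use the better of these two expressions. Because
\[
  \frac{\nu_2}{h}\min\big\{\|g-\bar g\|_{\Gamma_\xi}^2,\|g\|_{\Gamma_\xi}^2\big\}
  \le\frac{\nu_1}{h}\|g-\bar g\|_{\Gamma_\xi}^2+\sigma h\|g\|_{\Gamma_\xi}^2
  \le C\|\bg\|_\xi^2,
\]
we find $|b_h(\bp-\bp_I,\bg)|\le C\D\|\bg\|_\xi$. Now \eqref{eq:energy} gives
$\|\bg\|_\xi\le C\D$. Since $\bu^+=(\bu-\bu_I)-\bg$ and $\bu_z=\bu_I+\bg$, we
conclude that
\begin{equation}\label{eq:velocity}
  \nu|\bu^+|_1^2+\sigma\|u^+\|^2+t_\xi(\bu_z,\bu_z)\le C\D^2 .
\end{equation}

We turn to the pressure. Every pair $(v,0)$ lies in $V_\xi$, so
\eqref{eq:correction} implies
\[
  b_h(\bp^+,(v,0))=-c_h(\bu^+,(v,0))+t_\xi(\bu_z,(v,0)).
\]
We apply Lemma~\ref{lem:infsup}, the bound \eqref{eq:celltest} and
$t_\xi((v,0),(v,0))\le CUh^{-1}\|v\|^2$. This gives
\[
  h^2|\bp^+|_1^2\le C\big(\nu_1^2|\bu^+|_1^2+\sigma^2h^2\|u^+\|^2
     +Uh\,t_\xi(\bu_z,\bu_z)\big).
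\]
By \eqref{eq:velocity}, the right-hand side is at most
$C(\kappa\nu_1+\sigma h^2+Uh)\D^2\le C\kappa\nu_2\D^2$. Together with
\eqref{eq:velocity} and \eqref{eq:norm}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $e=(\bu,\bp)$. For each $j\ge j_0$, apply Lemma~\ref{lem:poincare} of the
appendix on the grid $\mathcal G_j$ to $\bp$ and to the components of $\bu$.
This gives constants $p_G$ and $u_G$ for all $G\in\mathcal G_j$, and these do
not depend on $\xi$. On a portal of level $j$ with cube $G$, we choose
$\bar u_I=u_G$ and $\bar p_I=p_G$.

For an interior facet $F$ with barycentre in $G\in\mathcal G_j$, define the
deterministic number
\[
  \delta_{j,F}:=\sum_{K\supset F}\Big[\frac{\nu_1}{h}
    \big(\|\bar u-u_G\|_F^2+\|u|_K-\bar u\|_F^2\big)
    +\frac{h}{\nu_2}\|\bar p-p_G\|_F^2\Big].
\]
Then $\D^2$ is the sum of $\delta_{j,F}$ over all pairs $(j,F)$ such that
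$j\ge j_0$ and $F$ has level $j$. By Lemma~\ref{lem:poincare} and $s_j\ge h$,
\[
  \sum_F\delta_{j,F}\le C\frac{s_j^2}{h^2}
     \Big(\nu_1|\bu|_1^2+\frac{h^2}{\nu_2}|\bp|_1^2\Big)
  \le C\kappa\,2^{2\theta(j-j_0)}\|e\|_X^2 .
\]
With \eqref{eq:prob} we arrive at
\[
  \E\D^2\le C\kappa\sum_{j=j_0}^{J-1}2^{-j}\,2^{2\theta(j-j_0)}\|e\|_X^2 ,
\]
and Lemma~\ref{lem:portal} completes the proof.
\end{proof}

\subsection{An optimal solver}

Theorem~\ref{thm:step} asks for $\theta<\frac12$, while Lemma~\ref{lem:cost}
asks for $\theta$ to be large. In two and three dimensions the two requirements
are compatible.

\begin{theorem}[An optimal solver for the discrete Oseen problem]\label{thm:main}
Let $\omega\le3$ if $d=2$, and $\omega<3$ if $d=3$. Choose $\theta$ with
\begin{equation}\label{eq:theta}
  1-\frac{d}{\omega(d-1)}<\theta<\frac12,
\end{equation}
and let $j_0\ge0$ be the least integer with
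$2^{j_0}\ge4C_0\kappa/(1-2^{2\theta-1})$. Then, for all $\nu>0$, all
$\sigma\ge0$, every admissible wind and every right-hand side, the iterates
\eqref{eq:iteration} satisfy
\begin{equation}\label{eq:rate}
  \E\|x-x_n\|_X^2\le4^{-n}\|x-x_0\|_X^2 .
\end{equation}
Each step, including its factorization, takes
\[
  O\big(N\kappa^{\gamma}\big),\qquad\gamma:=\omega(d-1)-d,
\]
operations. In particular, a step takes $O(N)$ operations when the cell
Reynolds number $Uh/\nu$ is bounded.
\end{theorem}

\begin{proof}
The interval \eqref{eq:theta} is nonempty because $\omega<2d/(d-1)$, and its
lower end is positive because $\omega>2$. By Theorem~\ref{thm:step} and the
choice of $j_0$, we have $\E\|T_\xi e\|_X^2\le\frac14\|e\|_X^2$ for every $e$.
Each shift is independent of the current iterate, so \eqref{eq:rate} follows by
taking conditional expectations.

For $j<j_0$ we have $2^{-jd}m_j^\omega=2^{j\gamma}$, where $\gamma>0$. For
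$j=j_0+i$ we have
\begin{equation}\label{eq:terms}
  2^{-jd}m_j^\omega=2^{j_0\gamma}\,2^{i(\omega(d-1)(1-\theta)-d)} .
\end{equation}
The coefficient of $i$ is negative by \eqref{eq:theta}. Hence
\eqref{eq:factor} is $O(N2^{j_0\gamma})=O(N\kappa^\gamma)$. The residual is
computed in $O(N)$ operations.
\end{proof}

For example, one may take $\omega=3$ and $\theta=0.4$ in two dimensions, and
$\omega=\log_27$ and $\theta=0.48$ in three. By Markov's inequality,
$\log_2(1/\varepsilon)+\frac12\log_2(1/\delta)$ steps, rounded up, reduce the
error by the factor $\varepsilon$ with probability at least $1-\delta$.

\begin{remark}[Gaussian elimination in three dimensions]\label{rem:gauss}
For $d=3$ and $\omega=3$, take $\theta=\frac12$ and the least $j_0\ge0$ with
$2^{j_0}\ge4C_0\kappa J$. Theorem~\ref{thm:step} again gives \eqref{eq:rate}.
All terms \eqref{eq:terms} now equal $2^{3j_0}$, so that a step takes
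$O(N\kappa^3J^4)$ operations, with $J=O(\log N)$.
\end{remark}

The estimate \eqref{eq:rate} concerns one right-hand side at a time. A
logarithmic number of shifts yields a fixed linear operator that works for all
right-hand sides simultaneously.

\begin{corollary}[A fixed preconditioner]\label{cor:fixed}
Let $\mathbb A$ be the matrix of \eqref{eq:discrete}, let
$\delta\in(0,1)$, and let $n=\lceil\log_4(4\dim X/\delta)\rceil$. Draw $n$
shifts, with the parameters of Theorem~\ref{thm:main}. Let $\mathbb P^{-1}$ be
the linear map that takes $\mathcal F$ to $x_n$ when $x_0=0$. With probability
at least $1-\delta$,
\[
  \|(\mathbb I-\mathbb P^{-1}\mathbb A)e\|_X\le\tfrac12\|e\|_X
  \qquad\forall e\in X .
\]
The eigenvalues of $\mathbb P^{-1}\mathbb A$ then lie in the disc
$|\lambda-1|\le\frac12$. The set-up takes $O(nN\kappa^\gamma)$ operations. An
application of $\mathbb P^{-1}$ takes $O(nN\log(2\kappa))$ operations if $d=2$,
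and $O(nN\kappa)$ if $d=3$.
\end{corollary}

\begin{proof}
We have $\mathbb I-\mathbb P^{-1}\mathbb A=T_{\xi_n}\cdots T_{\xi_1}$. Sum
\eqref{eq:rate} over an orthonormal basis of $X$. The expected square of the
Hilbert--Schmidt norm of this product is then at most
$4^{-n}\dim X\le\delta/4$, and Markov's inequality gives the first claim. The
cost of an application follows from Lemma~\ref{lem:cost} with exponent $2$. In
that sum the terms with $j<j_0$ equal $2^{j(d-2)}$, and the later ones decay
geometrically by \eqref{eq:theta}.
\end{proof}

\subsection{Large cell Reynolds numbers}

For $d=2$, Theorem~\ref{thm:main} is the first bound in \eqref{eq:intro}. For
$d=3$ the exponent $\gamma=2\omega-3$ exceeds one. We reduce it by the classical
device of defect correction with artificial viscosity \cite{Hemker}. The
iteration still converges to the solution of \eqref{eq:discrete} with the true
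viscosity.

Let $\A':=\A+Uh\,a_h$ be the form obtained by replacing $\nu$ with $\nu_1$, and
let $\|\cdot\|_{X'}$ be the corresponding norm \eqref{eq:norm}. For this form
the value of $\kappa$ is at most $2$, and the value of $\nu_2$ is at most
doubled. Consequently
\begin{equation}\label{eq:norms}
  \tfrac12\|y\|_X\le\|y\|_{X'}\le\kappa^{1/2}\|y\|_X\qquad\forall y\in X.
\end{equation}
An \emph{outer step} updates an approximation $\tilde x$ to $\tilde x+\tilde z$.
Here $\tilde z$ is the result of $n$ steps of the solver of
Theorem~\ref{thm:main}, started from zero, for the problem
$\A'(z,\cdot)=\mathcal F-\A(\tilde x,\cdot)$.

\begin{theorem}[Linear dependence on the cell Reynolds number]\label{thm:defect}
Let $\omega$ be as in Theorem~\ref{thm:main}, and let $0<\varepsilon\le\frac12$.
With $n=O(\log(2\kappa))$ chosen as in the proof,
$O(\kappa\log(2\kappa/\varepsilon))$ outer steps starting from $x_0$ produce
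$\tilde x$ with
\[
  \E\|x-\tilde x\|_X^2\le\varepsilon^2\|x-x_0\|_X^2 .
\]
The total number of operations is
$O(N\kappa\log(2\kappa)\log(2\kappa/\varepsilon))$.
\end{theorem}

\begin{proof}
For $e=(\bu,\bp)$ put $[e]^2:=\nu_1a_h(\bu,\bu)$. Let $e$ be the current error,
let $z$ be the exact solution of $\A'(z,\cdot)=\A(e,\cdot)$, and let
$e^+:=e-z=(\bu^+,\bp^+)$. Then
\[
  \A'(e^+,(\bv,\bq))=Uh\,a_h(\bu,\bv)\qquad\forall(\bv,\bq)\in X .
\]
We test with $(\bu^+,-\bp^+)$. By \eqref{eq:coercive}, the symmetry of $a_h$
and $Uh/\nu_1=1-\kappa^{-1}$,
\[
  [e^+]^2+\sigma\|u^+\|^2\le(1-\kappa^{-1})[e]\,[e^+].
\]
Thus $[e^+]\le(1-\kappa^{-1})[e]$ and $\sigma\|u^+\|^2\le[e]^2$. Testing with
$((v,0),0)$ and using Lemmas~\ref{lem:c} and~\ref{lem:infsup} gives
\[
  h|\bp^+|_1\le C\big(\nu_1|\bu^+|_1+\sigma h\|u^+\|+\nu_1|\bu|_1\big)
  \le C\nu_2^{1/2}[e].
\]
Hence there is a constant $C_1\ge1$ such that $\|e^+\|_{X'}\le C_1[e]$ and
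$[y]\le C_1\|y\|_{X'}$ for all $y\in X$. In the norm
$\|y\|_*:=[y]+(4C_1\kappa)^{-1}\|y\|_{X'}$ we therefore have
\[
  \|e^+\|_*\le\Big(1-\frac{3}{4\kappa}\Big)\|e\|_*,\qquad
  \|z\|_{X'}\le\|e\|_{X'}+C_1[e]\le5C_1\kappa\|e\|_*,\qquad
  \|y\|_*\le2C_1\|y\|_{X'} .
\]
Let $n$ be the least integer with $2^n\ge40C_1^2\kappa^2$.
Theorem~\ref{thm:main}, applied to $\A'$, gives
\[
  \big(\E\|z-\tilde z\|_*^2\big)^{1/2}\le2C_12^{-n}\|z\|_{X'}
  \le\frac{1}{4\kappa}\|e\|_* .
\]
The new error is $e^++(z-\tilde z)$. By Minkowski's inequality, an outer step
reduces the root mean square of $\|e\|_*$ by the factor $1-1/(2\kappa)$. From
\eqref{eq:norms} we have $\|y\|_X\le8C_1\kappa\|y\|_*$ and
$\|y\|_*\le2C_1\kappa^{1/2}\|y\|_X$. After $n'$ outer steps, the root mean
square error in $\|\cdot\|_X$ is thus at most
$16C_1^2\kappa^{3/2}\exp(-n'/(2\kappa))\|x-x_0\|_X$. Each outer step takes
$O(nN)$ operations, and the theorem follows.
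\end{proof}

If $d=3$ and $\omega=3$, the same proof with the inner solver of
Remark~\ref{rem:gauss} gives the bound of Theorem~\ref{thm:defect} multiplied
by $\log^4N$.

%------------------------------------------------------------------------
\section{Examples}\label{sec:examples}

We compare operation counts when the mesh is tied to the Reynolds number by
$h=\Rey^{-a}$. Then $N$ is of order $\Rey^{ad}$, and $\kappa$ is of order
$\Rey^{1-a}$. The value $a=1$ resolves all scales that the wind can create,
$a=\frac34$ is the Kolmogorov scaling, and $a=\frac12$ matches the width of
laminar boundary layers. Table~\ref{tab:counts} lists the exponents. The
``Stokes'' columns assume $O(\Rey)$ iterations with an optimal Stokes
preconditioner. The entries are upper bounds, not measurements.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc||ccc}
 &\multicolumn{3}{c||}{Two dimensions}&\multicolumn{3}{c}{Three dimensions}\\
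\hline
$a$ & dissection & Stokes & this work & dissection & Stokes & this work\\
\hline
$1$   & $3/2$ & $3/2$ & $1$   & $2$ & $4/3$  & $1$\\
$3/4$ & $3/2$ & $5/3$ & $7/6$ & $2$ & $13/9$ & $10/9$\\
$1/2$ & $3/2$ & $2$   & $3/2$ & $2$ & $5/3$  & $4/3$\\
\hline
\end{tabular}
\caption{Exponent of $N$ in the operation count for the steady Oseen problem
with a general wind and $h=\Rey^{-a}$. Gaussian elimination is used for dense
matrices, and logarithmic factors are omitted.}
\label{tab:counts}
\end{table}

With $\omega=2.38$, the two-dimensional cost per step falls to
$O(N\kappa^{0.38})$. If the discretization itself uses a first-order
artificial viscosity, so that $\nu$ is replaced by $\max\{\nu,Uh\}$, then
$\kappa\le2$ and the cost per step is $O(N)$ for every Reynolds number.
Finally, $\sigma=1/\Delta t$ corresponds to a linearly implicit time step for
the Navier--Stokes equations. Our bounds hold for every $\Delta t$, including
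the steady limit.

%------------------------------------------------------------------------
\section{Conclusions}\label{sec:conclusions}

We have shown that the optimal complexity known for the HDG discretization of
the Stokes equations extends to the steady Oseen equations with an arbitrary
bounded solenoidal wind, provided that the cell Reynolds number is bounded.
Otherwise the cost grows at most linearly with that number, up to logarithms.
The proof uses coercivity, a cell-wise inf-sup condition, and the fact that
facet unknowns interact with the rest of the system only through gradients and
jumps.

Several questions remain. We have not obtained linear cost as $\nu\to0$ on a
fixed mesh. The analysis assumes a quasi-uniform mesh and a fixed polynomial
degree, and it does not cover Newton linearizations, which need not be
coercive. The operation counts refer to exact arithmetic, and the solver has
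not been tested numerically.

%------------------------------------------------------------------------
\appendix
\section{Auxiliary results}

The following Poincar\'e inequality supplies the constant values on the
portals.

\begin{lemma}[Approximation of facet functions by constants]\label{lem:poincare}
Let $\mathcal G$ be a grid of cubes of side $s\ge h$. Let $\bv=(v,\bar v)$ be a
scalar pair of piecewise polynomials of degree at most $k$, with no boundary
condition. There are constants $v_G$, $G\in\mathcal G$, such that
\[
  \sum_{G\in\mathcal G}\ \sum_{F:\,x_F\in G}\|\bar v-v_G\|_F^2
  \le Cs^2h^{-1}|\bv|_1^2 ,
\]
where $x_F$ is the barycentre of the facet $F$.
\end{lemma}

\begin{proof}
Let $\hat v$ be the continuous piecewise linear function whose value at each
vertex is the average of the values of $v$ there. This is the usual averaging
construction \cite{KP}. Since $\Omega$ is Lipschitz, the cells around a vertex
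are connected through facets that contain the vertex. The jump of $v$ across a
facet is bounded by the two traces of $v-\bar v$. Hence any two values of $v$
on the cells around a vertex differ by at most $Ch^{1-d/2}$ times the square
root of the contribution of these cells to $|\bv|_1^2$. It follows that
\begin{equation}\label{eq:average}
  \|\nabla\hat v\|^2+h^{-1}\sum_F\|\bar v-\hat v\|_F^2\le C|\bv|_1^2 .
\end{equation}
Subtract the mean of $\hat v$, apply a bounded extension operator
$H^1(\Omega)\to H^1(\mathbb R^d)$ \cite{Stein}, and add the mean again. By the
Poincar\'e inequality on $\Omega$, this extends $\hat v$ to $\mathbb R^d$ with
$\|\nabla\hat v\|_{\mathbb R^d}\le C\|\nabla\hat v\|$.

Let $v_G$ be the mean of $\hat v$ over the concentric cube $3G$. If $x_F\in G$
and $K$ is a cell adjacent to $F$, then $K\subset3G$ and
$\|\hat v-v_G\|_F^2\le Ch^{-1}\|\hat v-v_G\|_K^2$. The Poincar\'e inequality on
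the cubes $3G$, which have bounded overlap, gives
\[
  \sum_G\sum_{F:\,x_F\in G}\|\hat v-v_G\|_F^2
  \le Ch^{-1}\sum_G\|\hat v-v_G\|_{3G}^2
  \le Cs^2h^{-1}\|\nabla\hat v\|_{\mathbb R^d}^2 .
\]
The result follows from \eqref{eq:average} and $h\le s^2h^{-1}$.
\end{proof}

%------------------------------------------------------------------------
\begin{thebibliography}{99}\small

\bibitem{AVW} J.~Alman, V.~Vassilevska Williams, A refined laser method and
faster matrix multiplication, Proc. SODA (2021), 522--539.

\bibitem{APWY} T.~Arbogast, G.~Pencheva, M.~F.~Wheeler, I.~Yotov, A multiscale
mortar mixed finite element method, Multiscale Model. Simul. 6 (2007),
319--346.

\bibitem{Arora} S.~Arora, Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems, J. ACM 45 (1998), 753--782.

\bibitem{Bebendorf} M.~Bebendorf, Efficient inversion of the Galerkin matrix of
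general second-order elliptic operators with nonsmooth coefficients, Math.
Comp. 74 (2005), 1179--1199.

\bibitem{BO} M.~Benzi, M.~A.~Olshanskii, An augmented Lagrangian-based approach
to the Oseen problem, SIAM J. Sci. Comput. 28 (2006), 2095--2113.

\bibitem{BBF} D.~Boffi, F.~Brezzi, M.~Fortin, \emph{Mixed Finite Element Methods
and Applications}, Springer, 2013.

\bibitem{BH} J.~R.~Bunch, J.~E.~Hopcroft, Triangular factorization and inversion
by fast matrix multiplication, Math. Comp. 28 (1974), 231--236.

\bibitem{Cohen} M.~B.~Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B.~Rao,
A.~Sidford, Solving directed Laplacian systems in nearly-linear time through
sparse LU factorizations, Proc. FOCS (2018), 898--909.

\bibitem{ELS} Y.~Efendiev, R.~Lazarov, K.~Shi, A multiscale HDG method for
second order elliptic equations. Part I, SIAM J. Numer. Anal. 53 (2015),
342--369.

\bibitem{ESW} H.~C.~Elman, D.~J.~Silvester, A.~J.~Wathen, \emph{Finite Elements
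and Fast Iterative Solvers}, 2nd ed., Oxford University Press, 2014.

\bibitem{FMW} P.~E.~Farrell, L.~Mitchell, F.~Wechsung, An augmented Lagrangian
preconditioner for the 3D stationary incompressible Navier--Stokes equations at
high Reynolds number, SIAM J. Sci. Comput. 41 (2019), A3073--A3096.

\bibitem{FK} G.~Fu, W.~Kuang, $hp$-multigrid preconditioner for a
divergence-conforming HDG scheme for the incompressible flow problems, J. Sci.
Comput. 100 (2024).

\bibitem{George} A.~George, Nested dissection of a regular finite element mesh,
SIAM J. Numer. Anal. 10 (1973), 345--363.

\bibitem{GO} M.~Griebel, P.~Oswald, Greedy and randomized versions of the
multiplicative Schwarz method, Linear Algebra Appl. 437 (2012), 1596--1610.

\bibitem{Hemker} P.~W.~Hemker, Mixed defect correction iteration for the
accurate solution of the convection diffusion equation, in \emph{Multigrid
Methods}, Lecture Notes in Math. 960, Springer, 1982.

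\bibitem{HLR} E.~Henr\'iquez, J.~J.~Lee, S.~Rhebergen, Robust preconditioning
for an HDG discretization of the time-dependent Stokes equations,
arXiv:2604.07202 (2026).

\bibitem{HY} K.~L.~Ho, L.~Ying, Hierarchical interpolative factorization for
elliptic operators: differential equations, Comm. Pure Appl. Math. 69 (2016),
1415--1451.

\bibitem{KP} O.~A.~Karakashian, F.~Pascal, A posteriori error estimates for a
discontinuous Galerkin approximation of second-order elliptic problems, SIAM J.
Numer. Anal. 41 (2003), 2374--2399.

\bibitem{KR} K.~L.~A.~Kirk, S.~Rhebergen, Analysis of a pressure-robust
hybridized discontinuous Galerkin method for the stationary Navier--Stokes
equations, J. Sci. Comput. 81 (2019), 881--897.

\bibitem{LW} R.~J.~Labeur, G.~N.~Wells, Energy stable and momentum conserving
hybrid finite element method for the incompressible Navier--Stokes equations,
SIAM J. Sci. Comput. 34 (2012), A889--A913.

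\bibitem{LRS} A.~D.~Lindsay, S.~Rhebergen, B.~S.~Southworth, Preconditioning a
hybridizable discontinuous Galerkin method for Navier--Stokes at high Reynolds
number, preprint (2025).

\bibitem{LRT} R.~J.~Lipton, D.~J.~Rose, R.~E.~Tarjan, Generalized nested
dissection, SIAM J. Numer. Anal. 16 (1979), 346--358.

\bibitem{OR} M.~A.~Olshanskii, A.~Reusken, Convergence analysis of a multigrid
method for a convection-dominated model problem, SIAM J. Numer. Anal. 42
(2004), 1261--1291.

\bibitem{RW17} S.~Rhebergen, G.~N.~Wells, Analysis of a hybridized/interface
stabilized finite element method for the Stokes equations, SIAM J. Numer. Anal.
55 (2017), 1982--2003.

\bibitem{RW18a} S.~Rhebergen, G.~N.~Wells, A hybridizable discontinuous Galerkin
method for the Navier--Stokes equations with pointwise divergence-free velocity
field, J. Sci. Comput. 76 (2018), 1484--1501.

\bibitem{RW18b} S.~Rhebergen, G.~N.~Wells, Preconditioning of a hybridized
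discontinuous Galerkin finite element method for the Stokes equations, J. Sci.
Comput. 77 (2018), 1936--1952.

\bibitem{RW22} S.~Rhebergen, G.~N.~Wells, Preconditioning for a pressure-robust
HDG discretization of the Stokes equations, SIAM J. Sci. Comput. 44 (2022),
A583--A604.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Strassen} V.~Strassen, Gaussian elimination is not optimal, Numer.
Math. 13 (1969), 354--356.

\bibitem{Widlund} O.~Widlund, A Lanczos method for a class of nonsymmetric
systems of linear equations, SIAM J. Numer. Anal. 15 (1978), 801--812.

\bibitem{Xia} J.~Xia, S.~Chandrasekaran, M.~Gu, X.~S.~Li, Superfast multifrontal
method for large structured linear systems of equations, SIAM J. Matrix Anal.
Appl. 31 (2009), 1382--1411.

\end{thebibliography}
\end{document}
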